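# The sharp form of Hartman's linearization theorem for $C^{1,\alpha}$ maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a spectral condition under which every $C^{1,\alpha}$ map with a hyperbolic fixed point is $C^{1,\beta}$-linearizable, on any Banach space with a $C^{1,\beta}$ bump function. Newhouse's theorem is contained in the case of two spectral bands. In every finite dimension the result is optimal. We determine exactly the hyperbolic linear parts for which all $C^{1,\alpha}$ germs are $C^1$-linearizable, and we compute the supremum of the attainable exponents $\beta$. A polynomial map of $\ell^1$ shows that the bump function hypothesis cannot be deleted, even from Newhouse's theorem.

## 1. Introduction

Let $E$ be a real Banach space, $L$ a linear automorphism of $E$, and $0<\alpha\le1$. A *$C^{1,\alpha}$ germ with linear part $L$* is a map $T$ defined near $0$, with $T(0)=0$ and $DT(0)=L$, whose derivative is $\alpha$-Hölder. It is *$C^{1,\beta}$-linearizable* if $H\circ T=L\circ H$ near $0$ for a local $C^{1,\beta}$ diffeomorphism $H$ fixing $0$. We define $C^1$-linearizability in the same way. Since $DH(0)$ commutes with $L$, we may always normalize $DH(0)=I$.

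Put
$$\Sigma=\{\log|\zeta|:\zeta\in\operatorname{spec}L\},$$
using the spectrum of the complexification. Throughout, $L$ is hyperbolic, that is, $0\notin\Sigma$.

### 1.1. Previous results

For a saddle, let $[-s-w_s,-s]$ and $[u,u+w_u]$ be the convex hulls of the negative and positive parts of $\Sigma$.

* Newhouse [N], extending Hartman [H], proved $C^{1,\beta}$-linearizability for some $\beta>0$ when $\alpha<1$, $E$ has a $C^{1,\alpha}$ bump function, and $L$ is *$\alpha$-hyperbolic*:
$$\max(w_s,w_u)<\alpha\min(s,u).\tag{1.1}$$
* For $\alpha=1$, Zhang, Zhang and Jarczyk [ZZJ], improving on Rodrigues and Solà-Morales [RS], obtained $C^{1,\beta}$ linearization on Banach spaces with smooth bump functions. They allow several stable bands of width less than $s$ and several unstable bands of width less than $u$. They require the gap condition $s+u>\max_{c\in\Sigma}|c|$. They prove that their exponent is sharp in the plane.
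* Belitskii [B] stated that $C^{1,1}$ germs on $\mathbb R^d$ are $C^1$-linearizable if $c\ne\lambda+\mu$ for all $c,\lambda,\mu\in\Sigma$ with $\lambda<0<\mu$. Zhang, Lu and Zhang [ZLZ] point out that his proof assumes the spectral subspaces to be invariant under the nonlinear map. They prove the statement for $C^2$ germs, with a $C^{1,\beta}$ conjugacy for $C^{2,\alpha}$ germs.
* For contractions of $\mathbb R^d$, Lu, Zhang and Zhang [LZZ] prove linearizability when $\alpha$ exceeds a spectral threshold.
* In the plane, Zhang and Zhang [ZZ1, ZZ2] found the sharp threshold for $\alpha$ and the sharp exponent $\beta$; see also Stowe [S]. Tong and Li [TL] recently settled the planar problem for arbitrary moduli of continuity.

To my knowledge, neither the exact condition for $\alpha<1$ nor the optimal exponent was known for general hyperbolic fixed points in dimension three or more.

### 1.2. New results

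A *system of bands* for $L$ is a family of disjoint intervals $[a_1,b_1]<\dots<[a_m,b_m]$ that cover $\Sigma$ and do not contain $0$. The intervals may be points. For $i\le j$ and $0\le\theta\le\alpha$, set
$$
\begin{aligned}
B_\theta(i,j)&=(1+\theta)a_i+(\alpha-\theta)\max(a_j,0),\\
F_\theta(i,j)&=(1+\theta)b_j+(\alpha-\theta)\min(b_i,0).
\end{aligned}
$$
Our non-resonance condition is:

$(\mathrm N_\theta)$ *For all $i\le j$ and all $k$, either $b_k<B_\theta(i,j)$ or $a_k>F_\theta(i,j)$.*

Note that $B_\theta$ is nonincreasing and $F_\theta$ is nondecreasing in $\theta$.

A *$C^{1,\gamma}$ bump function* is a function $\chi:E\to[0,1]$ with bounded support and $\gamma$-Hölder derivative that equals $1$ near $0$. It is also a $C^{1,\beta}$ bump function for every $\beta\le\gamma$.

**Theorem A.** *Let $0<\beta\le\alpha\le1$. Suppose that $E$ has a $C^{1,\beta}$ bump function and that $L$ has a system of bands satisfying $(\mathrm N_\beta)$. Then every $C^{1,\alpha}$ germ with linear part $L$ is $C^{1,\beta}$-linearizable.*

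By continuity, $(\mathrm N_0)$ implies $(\mathrm N_\beta)$ for small $\beta>0$. So $(\mathrm N_0)$ and a $C^{1,\gamma}$ bump function, for any $\gamma>0$, give a $C^{1,\beta}$ linearization for some $\beta>0$. In particular the theorem applies on every $L^p$, $1<p<\infty$, whatever the value of $\alpha$.

For the two bands $[-s-w_s,-s]$ and $[u,u+w_u]$, condition $(\mathrm N_0)$ is exactly (1.1). Theorem A then gives Newhouse's theorem, with every
$$0<\beta<\min\Big\{\frac{\alpha s-w_u}{s+u+w_u},\ \frac{\alpha u-w_s}{s+u+w_s}\Big\}.$$
The spectral hypotheses of [ZZJ] also imply $(\mathrm N_0)$ with $\alpha=1$.

In finite dimensions Theorem A is optimal. Write $\lambda_-=\min(\lambda,0)$ and $\mu_+=\max(\mu,0)$, and define
$$
\beta^*=\min_{\substack{\lambda,\mu,c\in\Sigma\\ \lambda<\mu}}\ \max\Big\{\frac{c-\mu-\alpha\lambda_-}{\mu-\lambda_-},\ \frac{\lambda+\alpha\mu_+-c}{\mu_+-\lambda}\Big\},
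$$
with $\beta^*=\infty$ if $\Sigma$ is a single point.

**Theorem B.** *Let $L\in GL(d,\mathbb R)$ be hyperbolic, with any Jordan form, and let $0<\alpha\le1$.*

1. *If $0<\beta<\min(\alpha,\beta^*)$, every $C^{1,\alpha}$ germ with linear part $L$ is $C^{1,\beta}$-linearizable.*
2. *If $\beta^*\le0$, some such germ is not $C^1$-linearizable.*
3. *If $0<\beta^*<\alpha$, some such germ is not $C^{1,\beta}$-linearizable for any $\beta>\beta^*$.*

*In particular, all $C^{1,\alpha}$ germs with linear part $L$ are $C^1$-linearizable if and only if there are no $\lambda\le c\le\mu$ in $\Sigma$ with*
$$\lambda+\alpha\mu\le c\le\mu+\alpha\lambda.\tag{1.2}$$

A $C^{1,\beta}$-linearizable germ is itself $C^{1,\beta}$. Hence, when $\beta^*>0$, the supremum of the exponents valid for all germs is exactly $\min(\alpha,\beta^*)$. For $\alpha=1$, the absence of (1.2) is Belitskii's condition. We thus obtain his statement in its original class $C^{1,1}$, with no invariance assumption and with the optimal range of exponents.

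For example, $L=\operatorname{diag}(\frac12,2,8)$ satisfies neither (1.1) nor the gap condition of [ZZJ]. Here $\beta^*=(3\alpha-2)/4$, so all $C^{1,\alpha}$ germs are $C^1$-linearizable exactly when $\alpha>2/3$.

Finally, some hypothesis on the space is needed.

**Theorem C.** *On $\ell^1(\mathbb N)\oplus\ell^1(\mathbb N^2)\oplus\mathbb R\cong\ell^1$, the polynomial diffeomorphism*
$$T(x,z,y)=(2x,\ 2z+2y\,x\otimes x,\ y/2),\qquad (x\otimes x)_{ij}=x_ix_j,$$
*has no $C^1$ linearization whose derivative is uniformly continuous near $0$. In particular it is not $C^{1,\beta}$-linearizable for any $\beta>0$, although its linear part satisfies (1.1) for every $\alpha$.*

We do not decide whether the endpoint $\beta=\beta^*$ is attained. We also do not claim that $(\mathrm N_0)$ is necessary for each individual operator in infinite dimensions.

### 1.3. Method

Write $T=L+f$. We solve $G\circ L=T\circ G$ for the inverse conjugacy $G$. Splitting a nonlinearity into pieces that vanish on coordinate subspaces, and summing each piece along forward or backward orbits, is a classical device (compare [H, B]). Here we split $f\circ G$ rather than $f$. The splitting therefore takes place in the linear coordinates, where all spectral subspaces are invariant. Each piece gets its own spectral gap and its own growth rates. The resulting system is triangular, and no invariant manifolds or foliations are needed.

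## 2. Proof of Theorem A

In this section $\theta$ takes the two values $0$ and $\beta$. Write $[g]_0=\sup\|g\|$, and let $[g]_\gamma$ be the $\gamma$-Hölder seminorm for $0<\gamma\le1$. On convex open sets we use
$$
[gh]_\beta\le[g]_0[h]_\beta+[g]_\beta[h]_0,\qquad
[g]_\beta\le2[g]_0^{1-\beta/\gamma}[g]_\gamma^{\beta/\gamma}\quad(\beta\le\gamma),\qquad
[g]_1\le[Dg]_0.\tag{2.1}
$$

### 2.1. Normalizations

Condition $(\mathrm N_\beta)$ is open, so we may enlarge the bands until their interiors cover $\Sigma$. Let $E=E_1\oplus\dots\oplus E_m$ be the corresponding spectral decomposition. On $E_k$ use the equivalent norm
$$|v|=\sup_{n\in\mathbb Z}\frac{\|L^nv\|}{\max(e^{a_kn},e^{b_kn})}.$$
It satisfies $e^{a_k}|v|\le|Lv|\le e^{b_k}|v|$. On $E$ use $|x|=\max_k|x_k|$, and let $\Omega$ be the open unit ball.

Let $P_{ij}$ be the projection onto $E_{ij}=E_i\oplus\dots\oplus E_j$, with $P_{ij}=0$ if $i>j$. It commutes with $L$ and has norm at most $1$. For $t\in\mathbb Z$ define the convex sets
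$$\Omega^{ij}=\Omega\cap E_{ij},\qquad \Omega^{ij}_t=\{x\in\Omega^{ij}:|L^tx|<1\}.$$
For any map $g$ we write $g_t=g\circ L^t$. If $g$ is defined on $\Omega^{ij}$, then $g_t$ is defined on $\Omega_t^{ij}$.

Rescale the bump function so that $\chi(x)=0$ for $|x|\ge\frac12$. Choose $\kappa>0$ with $\chi(x)=1$ for $|x|<\kappa$. Put $M=1+m^2$. Given $\varepsilon>0$, conjugating $T$ by a dilation lets us assume that $f=T-L$ is defined on $M\Omega$ and satisfies there
$$f(0)=0,\qquad Df(0)=0,\qquad [Df]_0\le\varepsilon,\qquad [Df]_\alpha\le\varepsilon.\tag{2.2}$$
The constants $C$ below do not depend on $\varepsilon$, on $t$, or on the unknown functions. We fix $\varepsilon$ in §2.5.

### 2.2. Weights

Fix $i\le j$ and omit the pair from the notation. Call an index $k$ *low* if $b_k<B_\beta$, and *high* otherwise. Low indices precede high ones. By $(\mathrm N_\beta)$, a high index satisfies $a_k>F_\beta$. Put
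$$g_-=\max_{k\text{ low}}b_k,\qquad g_+=\min_{k\text{ high}}a_k,$$
with $\max\emptyset=-\infty$ and $\min\emptyset=+\infty$. Then
$$g_-<g_+,\qquad g_-<B_\beta\le B_0,\qquad F_0\le F_\beta<g_+.$$

Choose $\nu=\nu_{ij}\in(g_-,g_+)$ with
$$\min(B_0,F_0)\le\nu\le\max(B_0,F_0).\tag{2.3}$$
This is possible. If $B_0\le F_0$, take $\nu=F_0$. Otherwise the intervals $(F_0,B_0)$ and $(g_-,g_+)$ intersect. Define
$$
w^{ij}_\theta(t)=\begin{cases}e^{t\max(F_\theta,\nu)},&t\ge0,\\ e^{t\min(B_\theta,\nu)},&t\le0.\end{cases}
$$
Both logarithmic slopes of this weight lie in $(g_-,g_+)$.

Let $Q$ be the projection of $E$ onto the sum of the low $E_k$. Set
$$\Gamma_{ij}(n)=L^{n-1}Q\quad(n\ge1),\qquad \Gamma_{ij}(n)=-L^{n-1}(I-Q)\quad(n\le0).$$
When nonzero, these operators have norm at most $e^{g_-(n-1)}$ and $e^{g_+(n-1)}$ respectively. Summing two geometric series gives
$$\sum_{n\in\mathbb Z}\|\Gamma_{ij}(n)\|\,w^{ij}_\theta(t-n)\le Cw^{ij}_\theta(t).\tag{2.4}$$
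Also,
$$\Gamma_{ij}(n+1)-L\Gamma_{ij}(n)=\delta_{n0}I.\tag{2.5}$$

We need one comparison between different pairs:
$$w^{ir}_\theta(t)\le e^{t\max(F_\theta(i,j),\,b_i)}\qquad\text{if } b_i<0,\ \ i\le r\le j,\ \ t\ge0.\tag{2.6}$$
To prove it, note that $B_0(i,r)=a_i\le b_i$ if $b_r<0$. If $a_r>0$, then
$$B_0(i,r)=a_i+\alpha a_r\le a_r+\alpha a_i\le F_0(i,r).$$
In both cases (2.3) gives $\nu_{ir}\le\max(F_0(i,r),b_i)$. Since $F_0(i,r)\le F_\theta(i,r)\le F_\theta(i,j)$, (2.6) follows.

### 2.3. The unknowns

For $i\le j$, let $\mathcal K_{ij}$ be the set of $C^1$ maps $z:\Omega^{ij}\to E$ such that

* **(a)** $z(x)=0$ whenever $x_i=0$ or $x_j=0$;
* **(b)** $[Dz_t]_\theta\le w^{ij}_\theta(t)$ on $\Omega^{ij}_t$, for all $t\in\mathbb Z$ and $\theta\in\{0,\beta\}$.

Here and below, $Dz_t$ means $D(z\circ L^t)$. The set $\mathcal K_{ij}$ contains $0$. Give it the metric
$$d(z,z')=\sup_{t\in\mathbb Z}\ \sup_{x\in\Omega_t^{ij}}\frac{|z(L^tx)-z'(L^tx)|}{w_0^{ij}(t)}.$$
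By (a) and (b), $d\le2$.

This metric is complete. A Cauchy sequence converges uniformly on $\Omega^{ij}$. Apply to differences of its terms the inequality
$$\|Dg(x)\|\le 2r^{-1}[g]_0+r^\beta[Dg]_\beta\qquad(0<r<1-|x|).$$
It shows that the derivatives converge locally uniformly. So the limit is $C^1$ and satisfies (a) and (b). Passing to the pointwise limit in the Cauchy condition gives convergence in $d$.

Given any family $z_{ij}\in\mathcal K_{ij}$, define on $\Omega$
$$G=\mathrm{id}+\sum_{i\le j}z_{ij}\circ P_{ij}.$$
Then $G(0)=0$ and $[DG]_\theta\le M$, so $f\circ G$ is defined on $\Omega$. By (a),
$$G\circ P_{ij}=P_{ij}+\sum_{i\le i'\le j'\le j}z_{i'j'}\circ P_{i'j'}.\tag{2.7}$$

For $x\in\Omega^{ij}$ put
$$R_{ij}(x)=f(G(x))-f(G(P_{i+1,j}x))-f(G(P_{i,j-1}x))+f(G(P_{i+1,j-1}x)).$$
This map satisfies (a). Telescoping first in $j$ and then in $i$ gives
$$\sum_{i\le j}R_{ij}\circ P_{ij}=f\circ G\quad\text{on }\Omega.\tag{2.8}$$
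Let $\widetilde R_{ij}=\chi R_{ij}$, extended by zero to all of $E_{ij}$.

### 2.4. The main estimate

**Lemma.** *For every family $z_{ij}\in\mathcal K_{ij}$ and every pair $i\le j$, we have on $\Omega^{ij}$*
$$
[D(\widetilde R_{ij}\circ L^t)]_\theta\le
\begin{cases}C\varepsilon\, e^{tF_\theta(i,j)},&t\ge0,\\ C\varepsilon\, e^{tB_\theta(i,j)},&t\le0.\end{cases}
$$
*In particular the left side is at most $C\varepsilon\, w_\theta^{ij}(t)$.*

**Proof.** Replace $L$ by $L^{-1}$ and reverse the order of the bands, keeping $f$ fixed. This replaces $(B_\theta,F_\theta,\nu,t)$ by $(-F_\theta,-B_\theta,-\nu,-t)$. It preserves (2.2), (2.3), (a), (b) and the maps $R_{ij}$, and the proof uses nothing else. So we may assume $t\ge0$.

It suffices to estimate on $\Omega_t^{ij}$. Indeed, the derivative in question vanishes where $|L^tx|>\frac12$. A segment joining a point with $|L^tx|\le\frac12$ to a point with $|L^tx|\ge1$ contains a point with $|L^tx|=\frac34$. So the seminorms on $\Omega^{ij}$ and on $\Omega^{ij}_t$ agree.

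Suppose first that $a_i>0$, so that $F_\theta=(1+\theta)b_j$. By (2.1) and (2.2), $[D\widetilde R_{ij}]_\theta\le C\varepsilon$ on $\Omega^{ij}$. Since $\|L^t|_{E_{ij}}\|\le e^{b_jt}$, the estimate follows.

Now suppose that $b_i<0$. Write $p=b_i$ and $q=b_j$. Then $p<0$, $p\le q$, and
$$F_0=q+\alpha p,\qquad F_\beta=(1+\beta)q+(\alpha-\beta)p\ \ge\ \max(F_0,\ F_0+\beta q).\tag{2.9}$$
All seminorms below are taken on $\Omega^{ij}_t$.

The map $R_{ij}$ is the difference of the two maps
$$\Phi=f\circ X-f\circ Y,\qquad X=G\circ P_{il},\quad Y=G\circ P_{i+1,l},$$
obtained for $l=j$ and $l=j-1$. If $l<i$, then $\Phi=0$. So fix $l\ge i$; it is enough to estimate $\chi_t\Phi_t$.

Put $V=X-Y$. The bounds on $DG$ give
$$[DX_t]_\theta,\ [DY_t]_\theta\le Ce^{(1+\theta)qt},\qquad [V_t]_0\le Ce^{pt}.\tag{2.10}$$
By (2.7), $V=P_{ii}+\sum_{r=i}^lz_{ir}\circ P_{ir}$. The projection $P_{ir}$ maps $\Omega_t^{ij}$ into $\Omega_t^{ir}$, so (b) and (2.6) give
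$$[DV_t]_\theta\le Ce^{t\max(F_\theta,p)}.\tag{2.11}$$

Write
$$D\Phi_t=K\,DY_t+A\,DV_t,\qquad A=Df\circ X_t,\quad K=Df\circ X_t-Df\circ Y_t.$$

*The first term.* By (2.2) and (2.10), $[K]_0\le C\varepsilon e^{\alpha pt}$ and $[K]_\alpha\le C\varepsilon e^{\alpha qt}$. Interpolation gives $[K]_\beta\le C\varepsilon e^{((\alpha-\beta)p+\beta q)t}$. Hence
$$[K\,DY_t]_0\le C\varepsilon e^{F_0t},\qquad
[K\,DY_t]_\beta\le C\varepsilon\big(e^{(F_0+\beta q)t}+e^{F_\beta t}\big)\le C\varepsilon e^{F_\beta t}.$$

*The second term.* We have $[A]_\alpha\le C\varepsilon e^{\alpha qt}$. There are two cases.

* If $q>0$, use $[A]_0\le\varepsilon$ and interpolate to get $[A]_\beta\le C\varepsilon e^{\beta qt}$. Here $p\le F_0$, so (2.11) reads $[DV_t]_\theta\le Ce^{F_\theta t}$.
* If $q<0$, use $A(0)=0$ to get $[A]_0+[A]_\beta\le C\varepsilon e^{\alpha qt}$. Here $\alpha q+p\le q+\alpha p=F_0$, so $\alpha q+\max(F_\theta,p)\le F_\theta$.

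In both cases (2.1), (2.9) and (2.11) give $[A\,DV_t]_\theta\le C\varepsilon e^{F_\theta t}$. Therefore
$$[D\Phi_t]_\theta\le C\varepsilon e^{F_\theta t}.\tag{2.12}$$

*The cutoff.* We have $[\chi_t]_\theta\le Ce^{\theta qt}$ and $[D\chi_t]_\theta\le Ce^{(1+\theta)qt}$. By (2.9) and (2.12),
$$[\chi_tD\Phi_t]_\theta\le C\varepsilon e^{F_\theta t}.$$
Next, $[\Phi_t]_0\le\varepsilon[V_t]_0\le C\varepsilon e^{pt}$ and $[\Phi_t]_1\le C\varepsilon e^{qt}$. So $[\Phi_t]_\theta\le C\varepsilon e^{((1-\theta)p+\theta q)t}$. Since $p<0$ and $\alpha\le1$,
$$[\Phi_t\otimes D\chi_t]_\theta\le C\varepsilon e^{((1-\theta)p+(1+\theta)q)t}\le C\varepsilon e^{F_\theta t}.$$
As $D(\chi_t\Phi_t)=\chi_tD\Phi_t+\Phi_t\otimes D\chi_t$, the lemma follows. ∎

### 2.5. Construction of the conjugacy

Given a family $z_{ij}\in\mathcal K_{ij}$, define
$$\widehat z_{ij}=\sum_{n\in\mathbb Z}\Gamma_{ij}(n)\,\widetilde R_{ij}\circ L^{-n}.$$
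Every term satisfies (a). By the Lemma and (2.4), the series converges in $C^{1,\beta}(\Omega^{ij})$, and on $\Omega_t^{ij}$
$$[D(\widehat z_{ij}\circ L^t)]_\theta\le C\varepsilon\sum_n\|\Gamma_{ij}(n)\|\,w^{ij}_\theta(t-n)\le C\varepsilon\, w_\theta^{ij}(t).\tag{2.13}$$
So $\widehat z_{ij}\in\mathcal K_{ij}$ when $\varepsilon$ is small.

We solve the system $z_{ij}=\widehat z_{ij}$ by induction on $j-i$. By (2.7), $R_{ij}$ depends only on those $z_{i'j'}$ with $i\le i'\le j'\le j$. Suppose all of these except $z_{ij}$ have been determined.

The unknown $z_{ij}$ enters $R_{ij}$ only through the first term $f(G(x))$. Replacing $z_{ij}$ by $z'_{ij}$ therefore changes $\widetilde R_{ij}(x)$ by at most $\varepsilon|z_{ij}(x)-z'_{ij}(x)|$ for $x\in\Omega^{ij}$, and does not change it elsewhere. By (2.4),
$$d(\widehat z_{ij},\widehat z_{ij}^{\,\prime})\le C\varepsilon\, d(z_{ij},z'_{ij}).$$
For small $\varepsilon$, the contraction principle gives a solution in $\mathcal K_{ij}$. This completes the induction.

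For the solution, (2.5) gives
$$z_{ij}(Lx)-Lz_{ij}(x)=\widetilde R_{ij}(x)\qquad(x\in\Omega_1^{ij}).$$
Let $|x|<\kappa$ and $|Lx|<1$. Then $\chi(P_{ij}x)=1$ for every pair. Summing over all pairs and using (2.8), we get
$$G(Lx)-LG(x)=f(G(x)).$$
That is, $G\circ L=T\circ G$ near $0$.

By (2.13), $\|DG-I\|\le C\varepsilon\le\frac12$ for small $\varepsilon$. So $G$ is a local diffeomorphism. Its inverse $H$ is $C^{1,\beta}$ because $DH=(DG\circ H)^{-1}$, and $H\circ T=L\circ H$. This proves Theorem A. ∎

## 3. Proof of Theorem B

Take the points of $\Sigma$ as bands. For $\lambda\le\mu$ in $\Sigma$, the thresholds become
$$B_\theta=(1+\theta)\lambda+(\alpha-\theta)\mu_+,\qquad F_\theta=(1+\theta)\mu+(\alpha-\theta)\lambda_-.$$
Let $0\le\theta<\alpha$. If $\lambda=\mu$, then $F_\theta<B_\theta$, and the pair imposes no condition. If $\lambda<\mu$, the inequalities $c>F_\theta$ and $c<B_\theta$ say respectively that the first and the second fraction in the definition of $\beta^*$ exceed $\theta$.

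Thus $(\mathrm N_\theta)$ holds if and only if $\theta<\beta^*$, and part 1 follows from Theorem A. Moreover,
$$[B_0,F_0]=[\lambda,\mu]\cap[\lambda+\alpha\mu,\ \mu+\alpha\lambda],$$
where the left side is empty if $F_0<B_0$. So the last assertion of the theorem follows from parts 1 and 2.

For parts 2 and 3, put $\theta=\max(\beta^*,0)<\alpha$. There are $\lambda<\mu$ and $c$ in $\Sigma$ with
$$B_\theta\le c\le F_\theta.\tag{3.1}$$
We construct a $C^{1,\alpha}$ germ with no linearization whose derivative has modulus of continuity $o(h^\theta)$ near $0$. For $\theta=0$ this excludes every $C^1$ linearization, by compactness. For $\theta>0$ it excludes every $C^{1,\beta}$ linearization with $\beta>\theta$.

A germ and its inverse have the same linearizations, and (3.1) is preserved on passing to $L^{-1}$ and the triple $(-\mu,-\lambda,-c)$. So we may assume $\lambda<0$.

### 3.1. The map

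In the spirit of the planar examples of [S, ZZ2], the perturbation is placed where two coordinates are comparable.

Use the Euclidean structure in which a real Jordan basis is orthonormal. For $\gamma\in\Sigma$, let $E_\gamma$ be the corresponding spectral subspace and $\pi_\gamma$ the projection onto it. Call $v\in E_\gamma$ *pure* if $|L^tv|=e^{\gamma t}$ for all $t\in\mathbb Z$. The first basis vector of any Jordan block is pure.

Choose pure vectors $\xi\in E_\mu$ and $\eta\in E_\lambda$. Choose a unit vector $\zeta\in E_c$ as follows.

* If $\mu<0$, take $\zeta$ pure.
* If $\mu>0$, take the last basis vector of a longest Jordan chain in $E_c$. Then, for some integer $k\ge0$,
$$|L^t\zeta|\asymp\|L^t|_{E_c}\|\asymp(1+t)^ke^{ct}\qquad(t\ge0).\tag{3.2}$$

Let $\rho$ range over $\{2^{-n}:n\ge1\}$, and put $p_\rho=\rho(\xi+\eta)$. Let $U$ be the union of the balls with centers $p_\rho$ and radii $\delta\rho$. Take $\delta$ so small that these balls are disjoint and every $x\in U$ satisfies
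$$\langle x,\xi\rangle>0,\qquad\langle x,\eta\rangle>0,\qquad \Big|\log\frac{|\pi_\mu x|}{|\pi_\lambda x|}\Big|<\frac{\mu-\lambda}2.\tag{3.3}$$
Let $\psi$ be a smooth function supported in the open unit ball, with $\psi(0)=1$. Define
$$\phi(x)=\sum_\rho\rho^{1+\alpha}\,\psi\Big(\frac{x-p_\rho}{\delta\rho}\Big)\zeta,\qquad T=L\circ(\mathrm{id}+\phi).$$

The derivative of the term indexed by $\rho$ is $O(\rho^\alpha)$, and its $\alpha$-Hölder constant is bounded independently of $\rho$. The supports are disjoint and avoid $0$. Hence $T$ is a $C^{1,\alpha}$ germ with linear part $L$, and $T=L$ outside $U$.

By (3.3), among the points
$$\rho L^t(a\xi+b\eta),\qquad a,b\in\{-1,0,1\},\quad t\in\mathbb Z,\tag{3.4}$$
only $p_\rho$ lies in $U$.

### 3.2. A nine-point identity

Suppose that $H$ linearizes $T$, that $DH(0)=I$, and that $DH$ has modulus of continuity $o(h^\theta)$. Choose $r>0$ so that the modulus bound, the conjugacy equation and the inequality $\|DH-I\|\le\frac12$ all hold on the ball $W$ of radius $4r$ about $0$. Then
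$$|H(x+v)-2H(x)+H(x-v)|=o(|v|^{1+\theta})$$
as $v\to0$, uniformly for $x\pm v\in W$.

Put $\sigma_{\pm1}=1$ and $\sigma_0=-2$. Whenever $\rho e^{\lambda t}\le r$ and $\rho e^{\mu t}\le r$, define
$$S_t=\sum_{a,b\in\{-1,0,1\}}\sigma_a\sigma_b\,H\big(\rho L^t(a\xi+b\eta)\big).$$
This is a second difference in each of two directions. Therefore
$$|S_t|=o(h^{1+\theta})\quad\text{as } h=\rho\min(e^{\lambda t},e^{\mu t})\to0.\tag{3.5}$$

For small $\rho$, let $s$ be the largest integer with $\rho e^{-\lambda s}\le r$. Then $\rho\asymp e^{\lambda s}$ and $\rho e^{-\mu s}\to0$ as $\rho\to0$. By (3.5) and (3.1),
$$|S_{-s}|=o\big(\rho^{1+\theta}e^{-(1+\theta)\mu s}\big)=o\big(\rho^{1+\alpha}e^{-F_\theta s}\big)=o\big(\rho^{1+\alpha}e^{-cs}\big).\tag{3.6}$$

Put $v_t=\rho^{1+\alpha}L^t\zeta$. Call $n\ge1$ *admissible* if for $1\le t\le n$ we have
$$\rho e^{\mu t}\le r,\qquad |v_t|\le r,\qquad L^tp_\rho+v_t\notin U.$$
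For admissible $n$, follow the nine points (3.4) under $T$ from time $-s$ to time $n$. All nine orbits stay in $W$. Eight of them are orbits of $L$. The ninth is an orbit of $L$ up to time $0$ and equals $L^tp_\rho+v_t$ for $1\le t\le n$. The conjugacy equation gives
$$L^{n+s}S_{-s}=S_n+H(L^np_\rho+v_n)-H(L^np_\rho).\tag{3.7}$$

### 3.3. The case $\mu>0$

Let $n$ be the largest integer with $\rho e^{\mu n}\le r$, and let $\rho\to0$. Then $\rho\asymp e^{-\mu n}$ and $n\asymp s\asymp\log(1/\rho)$.

We check that $n$ is admissible for small $\rho$. Since $c\le F_\theta<(1+\theta)\mu$, we have $|v_t|\le C\rho^{\alpha-\theta}n^k\to0$ for $1\le t\le n$. If $c\notin\{\lambda,\mu\}$, adding $v_t$ does not change the ratio in (3.3). If $c\in\{\lambda,\mu\}$, then $|v_t|\le C\rho^\alpha n^k|\pi_cL^tp_\rho|$. In both cases the logarithm in (3.3), evaluated at $L^tp_\rho+v_t$, is $(\mu-\lambda)t+o(1)$ uniformly for $1\le t\le n$. So these points are outside $U$.

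By (3.5), (3.1) and (3.2),
$$|S_n|=o\big(\rho^{1+\theta}e^{(1+\theta)\lambda n}\big)=o\big(\rho^{1+\alpha}e^{B_\theta n}\big)=o(|v_n|).$$
By (3.2) and (3.6),
$$|\pi_cL^{n+s}S_{-s}|\le C(n+s)^ke^{c(n+s)}|S_{-s}|=o(|v_n|).$$
On the other hand, $v_n\in E_c$ and $\|DH-I\|\le\frac12$, so
$$\big|\pi_c\big(H(L^np_\rho+v_n)-H(L^np_\rho)\big)\big|\ge\tfrac12|v_n|.$$
These three estimates contradict (3.7).

### 3.4. The case $\mu<0$

Now $c\le F_\theta<0$ and $|v_t|=\rho^{1+\alpha}e^{ct}$. Adding $v_t$ to $L^tp_\rho$ changes the logarithm in (3.3) by $O(\rho^\alpha)$, uniformly in $t$. So for small $\rho$ every $n\ge1$ is admissible.

Fix such a $\rho$ and let $n\to\infty$. Since $(1+\theta)\lambda=B_\theta\le c$, (3.5) gives $S_n=o(e^{cn})$. Since $L^np_\rho\to0$, $v_n\to0$ and $DH(0)=I$,
$$H(L^np_\rho+v_n)-H(L^np_\rho)=v_n+o(e^{cn}).$$
By (3.7), the vector $y=L^s\pi_cS_{-s}-\rho^{1+\alpha}\zeta\in E_c$ satisfies $L^ny=o(e^{cn})$. The Jordan form shows that $y=0$.

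As $\zeta$ is pure, it follows that $|\pi_cS_{-s}|=\rho^{1+\alpha}e^{-cs}$ for every small $\rho$. This contradicts (3.6), and Theorem B is proved. ∎

## 4. Proof of Theorem C

Suppose that $H$ is a linearization with $DH(0)=I$ and with $DH$ uniformly continuous near $0$. Its $\ell^1(\mathbb N^2)$-component $h$ satisfies
$$h(2x,\ 2z+2y\,x\otimes x,\ y/2)=2h(x,z,y).$$
Differentiating in $z$ at $(x,0,0)$ gives $h_z(2x,0,0)=h_z(x,0,0)$. By continuity at $0$, we get $h_z(x,0,0)=I$ for small $x$.

Put $g(x)=h_y(x,0,0)$. Differentiating in $y$ gives, for a sufficiently small $r>0$,
$$g(2x)=4g(x)-4\,x\otimes x\qquad(|x|\le r/2).\tag{4.1}$$

On the ball $|x|\le r$ the map $g$ is bounded. It is also the uniform limit there, as $y\to0$, of
$$g^y(x)=\frac{h(x,0,y)-h(x,0,0)}{y}.$$
Each $g^y$ has a uniformly continuous derivative, with modulus of continuity $\omega_y$, say. Taking the infimum over small $y>0$, we obtain
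$$\omega(s):=\inf_y\big(2\sup|g-g^y|+r\,\omega_y(s)\big)\longrightarrow0\qquad(s\to0).$$

We now average over signed permutations, a symmetrization in the spirit of Nemirovskii and Semenov [NS]. Fix a large integer $K$. Let $\tau$ be a uniformly random permutation of $\{1,\dots,2^K\}$. Let $\epsilon_1,\dots,\epsilon_{2^K}$ be independent uniform signs, independent of $\tau$. With $(e_i)$ the standard basis of $\ell^1(\mathbb N)$, put
$$u_l=\epsilon_le_{\tau(l)},\qquad X_n=u_1+\dots+u_n.$$
Then $|X_n|=n$. For $2\le n\le2^K$ and $0<s\le r/n$, define
$$\gamma(s,n)=s^{-2}\,\mathbb E\big[\epsilon_1\epsilon_2\,g(sX_n)_{\tau(1)\tau(2)}\big].$$
By (4.1),
$$\gamma(s,n)=\gamma(2s,n)+1\qquad(sn\le r/2).\tag{4.2}$$

The random linear functional
$$\Lambda_n(z)=\sum_{\substack{l,l'\le n\\ l\ne l'}}\epsilon_l\epsilon_{l'}z_{\tau(l)\tau(l')}$$
has norm at most $1$ on $\ell^1(\mathbb N^2)$ and depends only on $u_1,\dots,u_n$. The $u_l$ are exchangeable, so
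$$\mathbb E\,\Lambda_n(g(sX_{n'}))=n(n-1)s^2\gamma(s,n')\qquad(2\le n\le n',\ sn'\le r).\tag{4.3}$$
Put $\gamma_k=\gamma(r2^{-k},2^k)$ for $1\le k\le K$. Taking $n=n'=2^k$ in (4.3) gives
$$|\gamma_k|\le2r^{-2}\sup|g|.\tag{4.4}$$

Now let $1\le k<K$, $n=2^k$ and $s=r2^{-k-1}$. Given $u_1,\dots,u_l$, the vector $u_{l+1}$ has mean zero. Taylor's formula therefore gives, for $l<2n$,
$$\big|\mathbb E[g^y(sX_{l+1})-g^y(sX_l)\mid u_1,\dots,u_l]\big|\le s\,\omega_y(s).$$
Sum over $n\le l<2n$, replace $g^y$ by $g$, and take the infimum over $y$. This gives
$$\big|\mathbb E[g(sX_{2n})-g(sX_n)\mid u_1,\dots,u_n]\big|\le\omega(s).$$
Apply $\Lambda_n$, take expectations, and use (4.3). Since $n(n-1)s^2\ge r^2/8$,
$$|\gamma(s,2n)-\gamma(s,n)|\le8r^{-2}\omega(s).$$
Together with (4.2), this yields
$$\gamma_{k+1}\ge\gamma_k+1-8r^{-2}\omega(r2^{-k-1}).$$

Hence $\gamma_{k+1}\ge\gamma_k+\frac12$ for $k_0\le k<K$, where $k_0$ does not depend on $K$. For large $K$ this contradicts (4.4). ∎
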